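\documentclass{amsart}
\usepackage{amssymb, amsmath}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\e}{{\epsilon}}

\begin{document}
\title[Finiteness of strongly $s$-regular ternary forms]{A short proof of the finiteness theorem for strongly $s$-regular ternary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E12, 11E20}
\keywords{Ternary quadratic forms, representations of squares, finiteness}

\begin{abstract}
A positive definite non-classic integral ternary quadratic form is strongly $s$-regular if its representation numbers of squares obey a product formula of Hurwitz type. Kim and Oh proved that only finitely many classes of such forms have a given least represented nonzero square $m^2$. We give a short proof of their theorem, which compares the product formula with a divisor bound at a single integer. The proof also shows that each of these classes contains a form with coefficients $O_\delta(m^{2+\delta})$, where the exponent $2$ is best possible. By a separate argument, we show that a strongly $s$-regular ternary form represents each square exactly as often as its genus does on average.
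\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f(x_1,x_2,x_3)=\sum_{1\le i,j\le 3}a_{ij}x_ix_j \qquad (a_{ij}=a_{ji})
$$
be a positive definite ternary quadratic form which is non-classic integral, meaning that its values on $\z^3$ are integers with no common factor. Its discriminant $df=\det(a_{ij})$ lies in $\frac14\z$. We write $r(n,f)$ for the number of $x\in\z^3$ with $f(x)=n$. When $f$ represents a nonzero square, $m_s(f)$ is the least positive integer $m$ with $r(m^2,f)>0$.

For a prime $p\nmid 8df$ and an integer $\lambda\ge0$, put
$$
\chi(p)=\left(\frac{-4df}{p}\right)\qquad\text{and}\qquad
h_p(\lambda)=\frac{p^{\lambda+1}-1}{p-1}-\chi(p)\,\frac{p^{\lambda}-1}{p-1}.
$$
Following Kim and Oh \cite{ko2}, we call $f$ {\it strongly $s$-regular} if it represents a nonzero square and
\begin{equation}\label{def}
r(n^2,f)=r(n_1^2,f)\prod_{p\nmid 8df}h_p(\ord_p(n))
\end{equation}
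for every positive integer $n$, where $n_1$ is the largest divisor of $n$ all of whose prime factors divide $8df$. The model is Hurwitz's formula \cite{hur}
\begin{equation}\label{hurwitz}
r(n^2,x^2+y^2+z^2)=6\prod_{p\ne2}h_p(\ord_p(n)).
\end{equation}
Cooper and Lam \cite{cl} conjectured similar formulas for a list of diagonal forms, and their conjecture was settled in \cite{ko1}.

The main general theorem of \cite{ko2}, Theorem 2.9 there, says that for each $m$ the strongly $s$-regular ternary forms with $m_s(f)=m$ fall into finitely many classes. Its proof first reduces to so-called terminal forms, using Hecke operators, a class linkage theorem and a local analysis of Watson transformations. It then compares $f$ with a binary section, in two cases according to the size of the least odd prime not dividing the discriminant, with the help of the Bertrand--Chebyshev theorem.

Kim and Oh later gave a second proof, valid in every rank at least $3$, which needs no reduction to terminal forms \cite[Theorem 4.5]{ko3}. They show that for every sufficiently large prime $p$ not dividing the discriminant, some representation of $m^2p^2$ lies outside a section of corank one. This takes two estimates, one for sections of small discriminant and one for sections of large discriminant. A further lemma, again based on the Bertrand--Chebyshev theorem, supplies a prime that is large enough for these estimates but small compared with the discriminant.

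In this article we prove the theorem with no auxiliary prime and no division into cases. We count the representations in all planes parallel to a binary section. The resulting upper bound loses only a divisor function, so the integer at which we apply \eqref{def} need not be small, and we may simply take $m(8df+1)$. The complete proof is in Section 2. It quotes only two textbook facts, in which $\tau(k)$ is the number of positive divisors of $k$:
\begin{itemize}
\item[(A)] $\tau(k)=O_\e(k^\e)$ for every $\e>0$ \cite[Theorem 315]{hw};
\item[(B)] the ring of integers of an imaginary quadratic field has at most $6$ units and at most $\tau(k)$ ideals of norm $k$ \cite[Chapter VII]{he}.
\end{itemize}
The proof also bounds the coefficients of a reduced form by $O_\delta(m^{2+\delta})$ for every $\delta>0$.

Section 3 is a supplement and is not used for the finiteness theorem. There we show that strong $s$-regularity amounts to the equality of $r(n^2,f)$ with its genus average for all $n$. For $m_s(f)=1$ this is \cite[Theorem 4.9]{ko2}, where it is deduced from the computer-assisted enumeration of the $207$ classes with $m_s(f)=1$. That enumeration is neither used nor reproved here.

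We work with lattices. A ternary lattice $L$ is a free $\z$-module of rank $3$ with a positive definite non-classic integral quadratic map $Q$, and $B$ is the symmetric bilinear form with $B(x,x)=Q(x)$. The symbols $dL$, $r(n,L)$ and $m_s(L)$ refer to the form obtained from any basis of $L$. For other standard notions we refer to \cite{om}.

\section{Finiteness of strongly $s$-regular ternary lattices}

Let $L$ be any ternary lattice. Choose a basis $\{e_1,e_2,e_3\}$ for which the sum of
$$
a=Q(e_1),\qquad b=Q(e_2),\qquad c=Q(e_3)
$$
is least, and order it so that $a\le b\le c$. The numbers
$$
t=2B(e_1,e_2),\qquad u=2B(e_2,e_3),\qquad v=2B(e_1,e_3),\qquad \Delta=4ab-t^2
$$
are integers, and $1\le\Delta\le4c^2$. Let $\{e_1,e_2^*,e_3^*\}$ be the Gram--Schmidt orthogonalization of the basis and put $\gamma=Q(e_3^*)$, so that $4dL=\Delta\gamma$.

\begin{lem}\label{reduced}
We have $c/2\le\gamma\le c$, and hence $c\le 8dL\le 8c^3$.
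\end{lem}

\begin{proof}
Clearly $\gamma\le c$. Subtracting from $e_3$ a suitable integral multiple of $e_2$, and then one of $e_1$, we obtain a vector $e_3'=e_3^*+\alpha e_1+\beta e_2^*$ with $|\alpha|,|\beta|\le\frac12$. Since $\{e_1,e_2,e_3'\}$ is again a basis, minimality gives
$$
c\le Q(e_3')\le\gamma+\frac{a+b}4\le\gamma+\frac c2 .
$$
The bounds for $8dL=2\Delta\gamma$ follow.
\end{proof}

The next estimate is of a kind familiar in the analytic theory of quadratic forms (compare \cite{bl}), and we claim no novelty for it. In the plane $\z e_1+\z e_2$, the divisor bound is already used in \cite{ko2}.

\begin{lem}\label{upper}
For every $\e>0$ there is a constant $C_\e$, independent of $L$, such that
$$
r(N,L)\le C_\e\,\frac{N^{1/2+\e}}{\sqrt c}\qquad\text{for every integer $N\ge c$.}
$$
\end{lem}

\begin{proof}
On completing squares, the equation $Q(xe_1+ye_2+ze_3)=N$ becomes
\begin{equation}\label{squares}
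\Delta X^2+Y^2=4a\Delta(N-\gamma z^2),
\end{equation}
where
$$
X=2ax+ty+vz\qquad\text{and}\qquad Y=\Delta y+(2au-tv)z.
$$
By Lemma \ref{reduced}, $z^2\le N/\gamma\le 2N/c$. As $N\ge c$, this leaves at most $4\sqrt{N/c}$ values of $z$.

Fix one of them. The right hand side of \eqref{squares} is then an integer $k\le16c^3N\le16N^4$. The pair $(x,y)$ is determined by $Y+X\sqrt{-\Delta}$, which is an algebraic integer of norm $k$ in $\q(\sqrt{-\Delta})$. There is one such integer if $k=0$, and by (B) there are at most $6\tau(k)$ if $k>0$. Therefore
$$
r(N,L)\le 24\sqrt{N/c}\,\max_{1\le k\le 16N^4}\tau(k),
$$
and (A), with $\e/4$ in place of $\e$, gives the lemma.
\end{proof}

\begin{thm}\label{main}
Let $m$ be a positive integer. The strongly $s$-regular ternary lattices $L$ with $m_s(L)=m$ form finitely many isometry classes. More precisely, for every $\delta>0$, each of them has a Gram matrix whose entries are $O_\delta(m^{2+\delta})$.
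\end{thm}

\begin{proof}
Let $L$ be such a lattice. For every prime $p\nmid 8dL$, the definition of $h_p$ gives
\begin{equation}\label{step}
h_p(\lambda+1)=p\,h_p(\lambda)+1-\chi(p)\ge p\,h_p(\lambda).
\end{equation}
By \eqref{def}, it follows that $r(m^2n^2,L)\ge n\,r(m^2,L)\ge n$ for every positive integer $n$ prime to $8dL$.

Take $n=8dL+1$. Then $c<n\le 9c^3$ by Lemma \ref{reduced}, and Lemma \ref{upper} yields
$$
n\le r(m^2n^2,L)\le C_\e\,\frac{(mn)^{1+2\e}}{\sqrt c}.
$$
Cancelling $n$, squaring and using $n\le 9c^3$, we obtain
$$
c^{1-12\e}\le 9^{4\e}C_\e^2\,m^{2+4\e}.
$$
For $\e$ small enough in terms of $\delta$, this gives $c=O_\delta(m^{2+\delta})$. Every $B(e_i,e_j)$ lies in $\frac12\z$ and has absolute value at most $c$, so only finitely many Gram matrices can occur.
\end{proof}

\begin{rmk}
The exponent $2$ cannot be lowered. Let $q\equiv\pm3\pmod 8$ be a prime, let $I_3$ be $\z^3$ with the form $x^2+y^2+z^2$, and put
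$$
L=\{(x,y,z)\in I_3 : x\equiv y \ \text{and}\ z\equiv 0 \pmod q\}.
$$
Then $dL=q^4$, and $L$ is non-classic integral because it represents $2$ and $q^2$. On $L$ we have $Q(x,y,z)\equiv2x^2\pmod q$. As $2$ is a nonresidue modulo $q$, every vector of $L$ of square norm lies in the sublattice $qI_3$. Thus $r(n^2,L)=0$ if $q\nmid n$, and $r(q^2n^2,L)=r(n^2,I_3)$ for all $n$. By \eqref{hurwitz}, $L$ is strongly $s$-regular with $m_s(L)=q$. Every basis of $L$ contains a vector with $z\ne0$, and such a vector has norm at least $q^2$.
\end{rmk}

\section{Strongly $s$-regular ternary lattices and their genera}

Let $L=L_1,L_2,\dots,L_g$ represent the classes in $\gen(L)$, and let $o(L_i)$ be the order of the isometry group of $L_i$. Let $\omega=(\omega_1,\dots,\omega_g)$ be the row vector with sum $1$ whose entries are proportional to the numbers $1/o(L_i)$. The genus average is
$$
r(N,\gen(L))=\sum_{i=1}^g\omega_i\,r(N,L_i).
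$$

Let $p\nmid8dL$ be a prime. A {\it $p$-neighbor} of $K\in\gen(L)$ is a lattice $K'$ on $\q K$ such that $Q(K')\subset\z$ and $K\cap K'$ has index $p$ in both $K$ and $K'$. We use the following classical facts (see \cite{ei,sp}, and also \cite[Section 2]{ko1}). The lattice $K$ has exactly $p+1$ such neighbors, and they lie in $\gen(L)$. If $\pi_p(i,j)$ is the number of $p$-neighbors of $L_i$ isometric to $L_j$, then $\omega_i\pi_p(i,j)=\omega_j\pi_p(j,i)$. Hence the matrix $\pi_p=(\pi_p(i,j))$ satisfies
\begin{equation}\label{stationary}
\omega\pi_p=(p+1)\omega.
\end{equation}
Finally, the column vectors $\mathbf r_n=(r(n^2,L_i))_{1\le i\le g}$ satisfy Eichler's relation
\begin{equation}\label{eichler}
\pi_p\mathbf r_n=
\begin{cases}
\mathbf r_{pn}+\chi(p)\,\mathbf r_n&\text{if $p\nmid n$},\\
\mathbf r_{pn}+p\,\mathbf r_{n/p}&\text{if $p\mid n$}.
\end{cases}
\end{equation}

The following lemma is well known, and its proof is Kneser's neighbor argument \cite{kn}.

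\begin{lem}\label{connected}
Every class in $\gen(L)$ can be reached from $L$ by a finite chain of neighbors at primes not dividing $8dL$.
\end{lem}

\begin{proof}
By weak approximation for rotations \cite[101:7]{om}, the class contains a lattice $K$ on $\q L$ with $K_p=L_p$ for all $p\mid 8dL$. Then the index $[K:K\cap L]$ is prime to $8dL$, and we use induction on this index. If it is $1$, then $K=L$, since $dK=dL$. Otherwise choose $x\in K$ of prime order $p$ modulo $K\cap L$. Since $px\in L\setminus pL$ and $2B$ is nondegenerate on $L/pL$, the lattice
$$
M=\{y\in L:2B(x,y)\in\z\}
$$
has index $p$ in $L$. It contains $K\cap L$, and in particular $px$. Hence $L'=M+\z x$ is a $p$-neighbor of $L$, and $[K:K\cap L']$ is a proper divisor of $[K:K\cap L]$.
\end{proof}

In \cite[Theorem 3.2]{ko1}, a maximum principle for the matrices $\pi_p$ is applied when every lattice in the genus is strongly $s$-regular. Iterating the matrices allows us to assume this of one lattice only.

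\begin{thm}\label{average}
Let $L$ be a ternary lattice that represents a nonzero square. Then $L$ is strongly $s$-regular if and only if $r(n^2,L)=r(n^2,\gen(L))$ for every positive integer $n$.
\end{thm}

\begin{proof}
Let $W$ be the real vector space spanned by the vectors $\mathbf r_n$. By \eqref{eichler}, it is stable under every $\pi_p$. Put $\eta=(1,0,\dots,0)$. The equalities in the theorem say that $\eta\mathbf w=\omega\mathbf w$ for all $\mathbf w\in W$.

By the identity in \eqref{step}, the sequence $h_p(\lambda)$ is determined by
$$
h_p(0)=1,\qquad h_p(1)+\chi(p)=p+1,\qquad h_p(\lambda+1)+p\,h_p(\lambda-1)=(p+1)h_p(\lambda)
$$
for $\lambda\ge1$. Comparing this with the first coordinate of \eqref{eichler}, we see that $L$ is strongly $s$-regular if and only if
\begin{equation}\label{harmonic}
\eta\pi_p\mathbf w=(p+1)\eta\mathbf w\qquad\text{for all $\mathbf w\in W$ and all primes $p\nmid 8dL$}.
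\end{equation}
If $\eta$ and $\omega$ agree on $W$, then \eqref{harmonic} follows from \eqref{stationary}.

Conversely, assume \eqref{harmonic}. By Lemma \ref{connected}, neighbors at the primes of some finite set $S$ connect all the classes in $\gen(L)$. The matrix
$$
A=\frac1{|S|+1}\Bigl(I+\sum_{p\in S}\frac{\pi_p}{p+1}\Bigr)
$$
is then stochastic and irreducible with positive diagonal, and $\omega A=\omega$. By the convergence theorem for irreducible aperiodic finite Markov chains, $\eta A^j\to\omega$ as $j\to\infty$. On the other hand, $W$ is stable under $A$, so \eqref{harmonic} gives $\eta A^j\mathbf w=\eta\mathbf w$ for all $j$ and all $\mathbf w\in W$. Letting $j\to\infty$, we obtain $\omega\mathbf w=\eta\mathbf w$.
\end{proof}

\begin{rmk}
Theorem \ref{average} contains \cite[Lemma 2.1]{ko2}: if $L$ is strongly $s$-regular and some lattice in its genus represents $n^2$, then $r(n^2,L)=r(n^2,\gen(L))>0$.
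\end{rmk}

\end{document}
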